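\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\C}{\mathcal{C}}
\newcommand{\zb}{\bar z}
\newcommand{\pb}{\bar\partial}
\newcommand{\Rh}{\hat{\mathsf R}}
\newcommand{\Rp}{\mathsf R_{\parallel}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Gravitational entropy from split corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We solve the splitting problem of the gravitational replica trick to all orders in the couplings, for arbitrary higher-derivative perturbations of Einstein gravity. Near the corner of the replica wedge, the field equations have a unique series solution for given characteristic data. We prove that this solution is regular at $n=1$, that it imposes exactly two conditions on the bulk surface, and that its entropy is a local functional computed at each order by a finite recursion. The induced metric of the corner, however, is discontinuous at $n=1$. Consequently, the replica entropy of Lovelock gravity is not the Jacobson--Myers functional. At second order in the couplings it is smaller by the integral of a perfect square, which we find in closed form. The Dong--Lewkowycz and Camps--Dong entropies are therefore inequivalent. The same mechanism prevents a heavy scalar from decoupling from the entropy.
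\end{abstract}

\maketitle

\noindent\textbf{Introduction.} Holography expresses entanglement through geometry. In Einstein gravity, the entropy of a boundary region is the area of a bulk minimal surface $\C$ divided by $4G_{\rm N}$ \cite{RT}. In Lovelock gravity \cite{Lovelock}, the accepted replacement for the area is the Jacobson--Myers (JM) functional \cite{JM,HMS,dBKP}. For the Lagrangian $R-2\Lambda+\alpha\mathcal X$, with $\mathcal X$ the Gauss--Bonnet density, it reads
\begin{equation}
S_{\rm JM}=\frac{1}{4G_{\rm N}}\int_\C\big(1+2\alpha\hat R\big),
\end{equation}
where $\hat R$ is the intrinsic scalar curvature of $\C$.

Such formulas are derived with the replica trick \cite{LM}. The $\mathbb Z_n$ quotient of the $n$-replica saddle $\bar g_n$ has a cone of angle $2\pi/n$ along $\C$. Its action $I(n)$ gives the refined R\'enyi entropy \cite{DongRenyi} and the entanglement entropy,
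\begin{equation}
\widetilde S_n=n^2\partial_n I(n),\qquad S_{\rm EE}=\lim_{n\to1^+}\widetilde S_n .
\label{replica}
\end{equation}
Kastikainen and Svesko evaluated \eqref{replica} by opening the cone into a wedge, so that the entropy is localized at a corner \cite{KS1,KS2}. For Einstein and Lovelock gravity they obtained the area and the JM functional of the corner in $\bar g_n$. To find $S_{\rm EE}$, one must still express the geometry of the corner through $\bar g_1$. This is the \emph{splitting problem} \cite{MiaoGuo,Miao,CampsCones}: a term $\rho^{2(n-1)}$ in the metric vanishes at the corner $\rho=0$ for every $n>1$, yet equals one at $n=1$. Ref.~\cite{KS2} lists two related questions as open. One is the splitting problem beyond Einstein gravity, including the existence of a solution. The other is whether the Dong--Lewkowycz entropy \cite{DL}, the $n\to1$ limit of the Wald entropy of the corner, equals the Camps--Dong functional \cite{Dong,Camps}.

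In this letter we answer both questions, perturbatively in the higher-derivative couplings. We solve the splitting problem to all orders, and we find that the two entropies differ. They do so already in Lovelock gravity, where the Camps--Dong functional is $S_{\rm JM}$ and splitting was thought to be irrelevant. For Gauss--Bonnet gravity our result is
\begin{equation}
S_{\rm EE}=\underset{\C}{\rm ext}\;\frac{1}{4G_{\rm N}}\int_\C\Big(1+2\alpha\hat R-2\alpha^2\,\Pi_{AB}\Pi^{AB}\Big)+O(\alpha^3),
\label{GB}
\end{equation}
where $\Pi_{AB}$ is the traceless part of $K_{\mu AC}K^{\mu C}{}_{B}$ and $K_{\mu AB}$ are the two extrinsic curvatures of $\C$. The formula for a general Lovelock theory is \eqref{main}.

We build on several earlier works. The splitting of Einstein gravity was found in \cite{MiaoGuo,Miao,CampsCones}, and it fixes the entropy of $F$(Riemann) theories at first order in the couplings \cite{BCV}. Camps and Kelly observed that the Gauss--Bonnet equations require the induced metric itself to split, and used this to derive the surface equation at first order \cite{CK}. Dong and Lewkowycz gave a general argument for extremality and solved two-dimensional dilaton examples \cite{DL}. Closest to our treatment, Dong and Marolf developed the series we use, together with a variational principle for higher-derivative cones of generic angle \cite{DM}. The angle $2\pi$ is not generic, since the recursion then has vanishing denominators. The lack of an explicit all-orders formula for the entropy is noted in \cite{DMR}.

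Three results are new. First, the vanishing denominators are always compensated, so the $n\to1$ limit exists and is computable in every theory. Second, the resulting Lovelock entropy contains a term missed in \cite{FPS,Dong,Camps,KS1,KS2}. Third, a scalar coupled to $\mathcal X$ contributes a term to $S_{\rm EE}$ that is independent of its mass.

\medskip
\noindent\textbf{Set-up and replica metrics.} We work in $D=d+2$ Euclidean dimensions with $16\pi G_{\rm N}=1$ and
\begin{equation}
I=-\int\sqrt g\,L,\qquad L=R-2\Lambda+\sum_{j\ge1}\lambda^jL_j .
\label{L}
\end{equation}
Each $L_j$ is a covariant polynomial in the Riemann tensor and its derivatives. The field equations are $E_{ab}=G_{ab}+\Lambda g_{ab}+O(\lambda)=0$, and all quantities are formal power series in $\lambda$. We take $\C$ compact. Otherwise our formulas hold up to total derivatives on $\C$.

Let $y^A$ be coordinates on $\C$ and $z=\rho e^{i\tau/n}/\sqrt2$. The wedge is the region $0<\tau<2\pi$. Near its corner we use the double-null form \cite{Sachs,Hayward,BDIM}
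\begin{equation}
ds^2=2e^{\omega}dz\,d\zb+h_{AB}(dy^A+U^A)(dy^B+U^B),\qquad U^A=U^A_zdz+U^A_{\zb}d\zb .
\label{metric}
\end{equation}
Following \cite{DM}, at each order in $\lambda$ every component is a formal sum of monomials
\begin{equation}
c(y,n)\,z^{pn+r}\,\zb^{\,qn+s}=c(y,n)\,z^{a+p\epsilon}\,\zb^{\,b+q\epsilon},\qquad \epsilon=n-1,\quad a=p+r,\quad b=q+s .
\label{series}
\end{equation}
Here $p,q\ge0$ are integers, and $r,s$ are integers bounded below, with $r\ge0$ if $p=0$ and $s\ge0$ if $q=0$. We treat $n$ as an indeterminate, so monomials with different labels are independent. We call $a+b$ the \emph{degree}. A series has finitely many terms of each degree.

These series are closed under products and derivatives. They are also closed under $\partial^{-1}:z^\nu\mapsto z^{\nu+1}/(\nu+1)$, because the exponent $\nu=-1$ does not occur. If $X|_{z=0}$ denotes the terms of $X$ with $p=r=0$, then
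\begin{equation}
\partial\,\partial^{-1}X=X,\qquad \partial^{-1}\partial X=X-X|_{z=0},
\label{inverse}
\end{equation}
and likewise for $\pb=\partial_{\zb}$. We complete the choice of gauge by
\begin{equation}
\omega|_{z=0}=\omega|_{\zb=0}=0,\qquad U_z=i\,\pb^{-1}v,\qquad U_{\zb}=-i\,\partial^{-1}v .
\label{gauge}
\end{equation}
This gauge is reached by diffeomorphisms $\xi$, one degree at a time. The components $\xi_z,\xi_{\zb}$ remove the $dz^2$ and $d\zb^2$ terms, and their integration constants remove $\omega$ on the axes. The components $\xi_A$ set $\pb U_z+\partial U_{\zb}$, $U_z|_{\zb=0}$ and $U_{\zb}|_{z=0}$ to zero.

A \emph{replica metric} is a metric \eqref{metric}, \eqref{gauge} in which $\omega,h,v$ contain only terms with $r=s$, and $r\geq0$ at order $\lambda^0$. The condition $r=s$ is replica symmetry. The \emph{corner data} of such a metric are
\begin{enumerate}
\item[(a)] the constant terms $\sigma_{AB}$ of $h_{AB}$ and $v_0^A$ of $v^A$, which give the metric and normal connection of the corner;
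\item[(b)] the $\sigma$-traceless parts $2k_p$ and $2\bar k_p$ of the coefficients of $z^{pn}$ and $\zb^{\,pn}$ in $h_{AB}$, for $p\ge1$. We write $k=k_1$.
\end{enumerate}

To connect these local objects with \eqref{replica}, we make the usual assumptions of the replica method \cite{LM,DL,DM}. The dominant saddles are replica symmetric and extend to a differentiable family $\bar g_n$ for real $n$ above one. This family has a termwise differentiable expansion \eqref{series}, whose corner data have limits as $n\to1$. The limit of the expansion, which we show to exist, is the expansion of $\bar g_1$. The next section is purely local and uses none of these assumptions.

\medskip
\noindent\textbf{Solution of the splitting problem.} We establish three statements for every theory \eqref{L}.
\begin{enumerate}
\item[(i)] For any corner data, exactly one replica metric solves $E_{ab}=0$. Each of its coefficients is rational in $n$ and is a local expression in finitely many of the data.
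\item[(ii)] The coefficients are finite at $n=1$, where the metric reduces to an ordinary Taylor series solving $E_{ab}=0$. The same holds at every positive integer $n$.
\item[(iii)] A Taylor series solution about a surface $\C$ arises as such an $n=1$ limit if and only if two local conditions hold, which fix the traces of $K_{\mu AB}$. The corner data are then local functionals of that solution.
\end{enumerate}

\noindent\emph{Recursion.} Order the terms of the metric first by their power $\lambda^j$ and then by their degree $m$. The leading term is $2dzd\zb+\sigma_{AB}dy^Ady^B$. Suppose the terms preceding $(j,m)$ make $E_{ab}$ vanish below order $\lambda^j$, and at order $\lambda^j$ below degree $m-2$. Let $-T_{ab}$ be what they contribute to $E_{ab}$ at order $\lambda^j$ and degree $m-2$.

A normal derivative lowers the degree by one, while a tangential derivative preserves it. Hence the terms $\delta\omega,\delta h,\delta U$ of type $(j,m)$ first enter $E_{ab}$ in degree $m-2$, through the flat linearized Einstein operator with only normal derivatives. With $\phi=\frac12\sigma^{AB}\delta h_{AB}$, the equations to be solved are
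\begin{gather}
\partial\pb\phi=T_{z\zb},\qquad -\partial^2\phi=T_{zz},\qquad -\pb^2\phi=T_{\zb\zb},\qquad -i\partial\,\delta v_A=T_{zA},\qquad i\pb\,\delta v_A=T_{\zb A},\nonumber\\
\partial\pb\big[\sigma_{AB}(\delta\omega+2\phi)-\delta h_{AB}\big]=T_{AB}.
\label{linear}
\end{gather}
The leading part of the identity $\nabla^aE_{ab}=0$ gives
\begin{equation}
\pb T_{zz}+\partial T_{z\zb}=0,\qquad \partial T_{\zb\zb}+\pb T_{z\zb}=0,\qquad \pb T_{zA}+\partial T_{\zb A}=0 .
\label{bianchi}
\end{equation}
By \eqref{inverse} and \eqref{bianchi}, all of \eqref{linear} is solved by
\begin{equation}
\begin{aligned}
\phi&=\partial^{-1}\pb^{-1}T_{z\zb}-\partial^{-2}T_{zz}|_{\zb=0}-\pb^{-2}T_{\zb\zb}|_{z=0},&
\delta h^{\rm TF}_{AB}&=-\partial^{-1}\pb^{-1}T^{\rm TF}_{AB},\\
\delta v_A&=i\,\partial^{-1}T_{zA}-i\,\pb^{-1}T_{\zb A}|_{z=0},&
\delta\omega&=\tfrac1d\,\partial^{-1}\pb^{-1}\big[T^A_A-2(d-1)T_{z\zb}\big],
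\end{aligned}
\label{recursion}
\end{equation}
where TF denotes the traceless part. For instance, $-\partial^2\phi=\pb^{-1}\pb T_{zz}+T_{zz}|_{\zb=0}=T_{zz}$. The expressions \eqref{recursion} are replica symmetric because $T_{ab}$ is.

A homogeneous solution of \eqref{linear} in the gauge \eqref{gauge} has $\delta\omega=0$, constant $\delta v$, $\phi$ in the span of $1,z,\zb$, and $\partial\pb\,\delta h^{\rm TF}=0$. Replica symmetry excludes $\phi\propto z,\zb$ and restricts $\delta h^{\rm TF}$ to the monomials $1,z^{pn},\zb^{\,pn}$. What remains is precisely the corner data.

Lastly we check that the exponents stay bounded below. The Einstein tensor lowers $r+s$ by at most two, and \eqref{recursion} raises it by two in passing from $T_{ab}$ to $\delta g_{ab}$. At order $\lambda^0$ this preserves $r+s\ge0$, which implies $r\ge0$ for $\omega,h,v$. At order $\lambda^j$ it preserves the lower bound set by the finitely many lower orders. This proves (i).

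\smallskip
\noindent\emph{Regularity at $n=1$.} The operators $\partial^{-1},\pb^{-1}$ can divide by $\epsilon$, and they act arbitrarily many times. To control them, call a series \emph{regular} if its coefficients behave as
\begin{equation}
c=\begin{cases}O(1)&\text{if } a\ge0 \text{ and } b\ge0,\\ O(\epsilon)&\text{if exactly one of } a,b \text{ is negative},\\ O(\epsilon^2)&\text{if both are negative.}\end{cases}
\label{regular}
\end{equation}
Products of regular series are regular, since a negative $a$ in the product requires a negative $a$ in some factor, and similarly for $b$. The derivative $\partial$ creates a negative $a$ only from $a=0$, and then supplies the factor $p\epsilon$. The inverse $\partial^{-1}$ divides by $a+1+p\epsilon$, which vanishes at $\epsilon=0$ only for $a=-1$. In that case $p\ge1$, exactly one power of $\epsilon$ is lost, and the result has $a=0$, where that power is no longer required. Restriction to an axis and tangential derivatives also preserve \eqref{regular}.

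The recursion uses only these operations, so the solution is regular. Setting $\epsilon=0$ removes all negative powers from a regular series and commutes with products and derivatives. It therefore yields a Taylor series solution. For another integer $n_0$, repeat the argument with $\epsilon=n-n_0$, $a=pn_0+r$ and $b=qn_0+s$. This proves (ii). At a fixed order in $\lambda$ the denominators $pn+r$ have finitely many zeros with $n>1$, so there is also an interval above $n=1$ free of poles.

\smallskip
\noindent\emph{Matching.} Put the limiting Taylor series in the gauge \eqref{gauge} and read off its data (a), (b), now with $n=1$. At order $\lambda^0$ we have $r,s\ge0$, so $a=0$ implies $p=r=0$, and likewise for $b$. At this order the limit commutes with restriction to the axes, and the new data equal the corner data. The map from corner data to $n=1$ data is thus the identity plus local $O(\lambda)$ terms. It can be inverted by iteration, and the inverse is local at each order.

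The recursion also applies to ordinary Taylor series with no symmetry. The only additional homogeneous solutions are $\phi\propto z,\zb$, so such a solution is determined by its data and the two traces $K_\mu{}^A{}_A$ on $\C$. Given one, exactly one replica metric has a limit with the same data. The two Taylor series coincide if and only if their two traces do. This proves (iii). In particular, the subleading singular terms of the field equations never overconstrain $\C$.

\medskip
\noindent\textbf{Entropy of Hartle--Hawking states.} We next recall why the entropy is a corner quantity \cite{DL,DM,KS1}. Let $g_*$ be the sum of the terms with $p=q=0$. Discarding the other terms commutes with products and derivatives. Hence $g_*$ is itself a Taylor series solution. It has the Killing vector $\eta=n\partial_\tau$ and is determined by $(\sigma,v_0)$ alone, with $n$-independent coefficients.

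Remove a tube of radius $\rho$ around the corner. For generic $n$, the action $I(n)$ is the constant term of the remaining action as $\rho\to0$ \cite{DM}. Its $n$-derivative at fixed $(\rho,\tau)$ is an on-shell variation, and so equals the flux through the tube of the symplectic potential $\boldsymbol\theta(\partial_ng)$. Terms with $p+q>0$ carry $n$-dependent powers of $\rho$, so only $g_*$ contributes to the constant term.

The variation of $g_*$ through $\sigma$ and $v_0$ is smooth, and its flux vanishes with $\rho$. The variation through $z=\rho e^{i\tau/n}/\sqrt2$ is $\mathcal L_\xi g_*$ with $\xi=-\tau\eta/n^2$. On shell, $\boldsymbol\theta(\mathcal L_\xi g)=d\mathbf Q_\xi+\xi\cdot\mathbf L$, where $\mathbf Q_\xi$ is the Noether charge \cite{IW}. The last term vanishes on the tube, to which $\xi$ is tangent. The flux is thus the difference of the charges on the two faces of the wedge, between which $\xi$ changes by $-2\pi\eta/n^2$. Since $2\pi\int_\C\mathbf Q_\eta$ is the Wald entropy \cite{IW}, with orientation fixed by the Einstein term,
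\begin{equation}
\widetilde S_n=S_{\rm Wald}[g_*]=2\pi\int_\C\sqrt\sigma\,\frac{\delta L}{\delta R_{abcd}}\,\varepsilon_{ab}\varepsilon_{cd}\Big|_{g_*},
\label{corner}
\end{equation}
where $\varepsilon_{ab}$ is the binormal.

Together with (i)--(iii), this determines the entropy in any theory \eqref{L}. One iterates \eqref{recursion}, sets $n=1$, solves for $(\sigma,v_0)$ in terms of $\bar g_1$, and substitutes in \eqref{corner}. Each order in $\lambda$ takes finitely many steps and gives a local functional on $\C$.

\medskip
\noindent\textbf{Entropy in Lovelock gravity.} Write $\la\cdots\ra$ for complete contraction with the generalized Kronecker delta on $\C$, and $\la\cdots\ra_D$ for the same in the bulk. A symmetric tensor $X$ enters as $X^A_B$, and a curvature tensor $\mathsf R$ as $\frac12R^{AB}{}_{CD}$. Factors commute, $\la X\ra={\rm tr}\,X$, and $\la\mathsf R\ra$ is the scalar curvature. A dot between two tensors denotes full contraction. Lovelock gravity is
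\begin{equation}
L=\la f(\mathsf R)\ra_D,\qquad E^{ab}X_{ab}=-\tfrac12\la Xf(\mathsf R)\ra_D,\qquad f(x)=-2\Lambda+x+\lambda\sum_{l\ge2}c_l\,x^l .
\label{lovelock}
\end{equation}
Gauss--Bonnet gravity has $\lambda c_2=\alpha$ and no higher terms. With $\Rh$ the curvature of $h$,
\begin{equation}
S_{\rm JM}[h]=4\pi\int_\C\sqrt h\,\la f'(\Rh)\ra,\qquad \delta S_{\rm JM}=2\pi\int_\C\sqrt h\,\la\delta h\,f'(\Rh)\ra .
\label{JM}
\end{equation}
The corner has no extrinsic curvature in $g_*$, so \eqref{corner} gives $\widetilde S_n=S_{\rm JM}[\sigma]$, in agreement with \cite{KS2}.

However, $\sigma$ does not tend to the metric induced by $\bar g_1$. The terms of $h_{AB}$ with $a=b=0$ form, at each order in $\lambda$, a polynomial $h(\zeta)$ in
\begin{equation}
\zeta=(z\zb)^{n-1}.
\end{equation}
The corner metric is $h(0)=\sigma$, whereas the metric induced by $\bar g_1$ is $h(1)$ at $n=1$. We denote $\zeta\partial_\zeta$ by an overdot, so that $\partial\pb\,h(\zeta)=\epsilon^2\ddot h/z\zb$. After collecting the necessary identities, we find (1) the splitting of $h$ at first order, (2) the change of $S_{\rm JM}$ between $\zeta=0$ and $\zeta=1$ at second order, and (3) the location of $\C$.

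We use the frame $e_z=\partial-U_z^A\partial_A$, $e_{\zb}$, $\partial_A$. Let $\mathcal D=\partial-\mathcal L_{U_z}$, $K=\frac12\mathcal Dh$ and $\theta={\rm tr}\,K$, with conjugates $\bar K,\bar\theta$. The Gauss, Raychaudhuri and cross-focusing identities are \cite{Hayward,BDIM}
\begin{equation}
\Rp=\Rh-2e^{-\omega}K\bar K,\qquad G_{zz}=-\mathcal D\theta-K\cdot K+\theta\,\mathcal D\omega,\qquad G_{z\zb}+\Lambda g_{z\zb}=\mathcal D\bar\theta+\theta\bar\theta+V .
\label{identities}
\end{equation}
Here $\Rp$ is the tangential part of the bulk curvature. The scalar $V$ is built from $\omega$, $h$, the twist $2iv+[U_z,U_{\zb}]$, and their tangential derivatives only. By the Gauss and Codazzi identities, curvature components with fewer than two normal indices contain no second normal derivatives.

The antisymmetry in \eqref{lovelock} limits the normal indices carried by the curvature factors. There are at most four in total in $E_{AB}$, three in $E_{\mu A}$, and two in $E_{\mu\nu}$, where $\mu,\nu\in\{z,\zb\}$. Define $N_{AB}=R_{zAzB}$, $\bar N_{AB}=R_{\zb A\zb B}$ and $Y_{AB}=R_{zA\zb B}$. Expanding \eqref{lovelock} gives
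\begin{equation}
X^{AB}E_{AB}\supset2e^{-2\omega}\la XN\bar Nf''(\Rp)\ra,\qquad E_{z\zb}\supset-\la Yf'(\Rp)\ra,\qquad E_{zz}\supset\la Nf'(\Rp)\ra .
\label{terms}
\end{equation}
The first expression comprises all terms containing both $N$ and $\bar N$. The other two comprise all terms in which a single curvature factor has two normal indices.

\smallskip
\noindent\emph{Splitting of the corner metric.} At order $\lambda^0$, up to terms of degree two,
\begin{equation}
h=\sigma+2kz^n+2\bar k\zb^{\,n},\qquad\omega=0,\qquad U=iv_0(\zb\,dz-z\,d\zb).
\end{equation}
All curvature components therefore have degree $\ge0$, except $N$ and $\bar N$, which begin at degree $-1$. The leading terms we need are
\begin{equation}
N=-n\epsilon\,k\,z^{n-2}+\dots,\qquad \Rp=\Rh-\zeta\mathsf K+\dots,\qquad \mathsf K\equiv2n^2k\bar k ,
\label{zeroth}
\end{equation}
where from now on $\Rh$ is the curvature of $\sigma$.

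At order $\lambda$ the source in \eqref{linear} thus has degree $\ge-2$. Degree $-2$ is reached only by the $N\bar N$ term of $E_{AB}$. By \eqref{recursion}, the first-order metric begins at degree zero, where $\phi$ and $\delta U$ vanish and $\delta h$ depends on $z,\zb$ only through $\zeta$. For traceless $X$, Eqs.~\eqref{linear}, \eqref{terms} and \eqref{zeroth} give
\begin{equation}
X\cdot\ddot h=\zeta\,\la X\,\mathsf K\,f''(\Rh-\zeta\mathsf K)\ra+O(\lambda^2).
\end{equation}
A factor $\epsilon^2/z\zb$ has cancelled between the two sides, so the effect survives as $n\to1$. Since $\dot h$ vanishes at $\zeta=0$, one integration yields
\begin{equation}
\dot h=\Delta(\zeta)+O(\lambda^2),\qquad X\cdot\Delta(\zeta)\equiv\big\la X\big[f'(\Rh)-f'(\Rh-\zeta\mathsf K)\big]\big\ra .
\label{Delta}
\end{equation}
The second equation, imposed for all traceless $X$, defines a traceless symmetric tensor $\Delta$ of order $\lambda$.

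\smallskip
\noindent\emph{Entropy functional.} We first bound the degree of the second-order metric. First-order curvature components have degree $\ge-2$, and degree $\ge-1$ if they have fewer than two normal indices. At order $\lambda^2$, the Einstein terms quadratic in the first-order metric have degree $\ge-2$. Each Lovelock term is linear in the first-order metric, and there are three cases:
\begin{itemize}
\item With no zeroth-order factor $N$ or $\bar N$, its degree is $\ge-2$.
\item With one such factor, its degree is $\ge-3$. Equality requires a first-order factor with two further normal indices.
\item With both, the other factors are tangential and the degree is $\ge-3$.
\end{itemize}
Degree $-3$ requires four normal indices, so it occurs only in $E_{AB}$. By \eqref{recursion}, the second-order parts of $\omega$, $h$ and $v$ all have degree $\ge-1$. Hence $V$ has degree $\geq-1$ through order $\lambda^2$.

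Now take the terms with $a=b=-1$ in $\int_\C\sqrt h\,E_{z\zb}=0$. By \eqref{identities}, the Einstein part of this integral is $\partial\pb\mathcal A+\int_\C\sqrt h\,V$, with $\mathcal A=\int_\C\sqrt h$. We have just shown that $V$ does not contribute. The Lovelock part contains neither $N$ nor $\bar N$. It reaches degree $-2$ only through the first-order term $Y=-\epsilon^2\ddot h/(2z\zb)$ in \eqref{terms}.

Divide by $\epsilon^2/z\zb$ and let $\epsilon\to0$ at fixed $\zeta$. By \eqref{regular}, terms with negative $a$ or $b$ drop out of products in this limit, so the $a=b=0$ part of $\mathcal A$ becomes the area of $h(\zeta)$. We obtain
\begin{equation}
\ddot{\mathcal A}+\frac12\int_\C\sqrt\sigma\,\big\la\ddot h\,\big[f'(\Rh-\zeta\mathsf K)-1\big]\big\ra=O(\lambda^3).
\label{area}
\end{equation}
On the other hand, $S(\zeta)\equiv S_{\rm JM}[h(\zeta)]$ differs from $4\pi\mathcal A$ by a functional of order $\lambda$. Only its first variation \eqref{JM} is needed, giving
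\begin{equation}
\frac{\ddot S}{4\pi}=\ddot{\mathcal A}+\frac12\int_\C\sqrt\sigma\,\big\la\ddot h\,\big[f'(\Rh)-1\big]\big\ra+O(\lambda^3).
\end{equation}
Subtract \eqref{area} and use \eqref{Delta}, recalling that $\ddot h$ is traceless at first order. Up to $O(\lambda^3)$,
\begin{equation}
\ddot S=2\pi\int_\C\sqrt\sigma\,\Delta\cdot\dot\Delta,\qquad\text{hence}\qquad \dot S=\pi\int_\C\sqrt\sigma\,\Delta\cdot\Delta .
\end{equation}
The JM functional thus grows with $\zeta$. The entanglement entropy is $S(0)$, while the JM functional of $\C$ in $\bar g_1$ is $S(1)$. Therefore
\begin{equation}
\boxed{\;S_{\rm EE}=S_{\rm JM}-\frac{1}{16G_{\rm N}}\int_\C\int_0^1\frac{d\zeta}{\zeta}\,\Delta_{AB}(\zeta)\,\Delta^{AB}(\zeta)+O(\lambda^3)\;}
\label{main}
\end{equation}
with Newton's constant restored. To this accuracy, $\Delta$ may be evaluated with the intrinsic curvature of $\C$ in $\bar g_1$ and with $\mathsf K=K_\mu K^\mu$.

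For Gauss--Bonnet gravity $f'(x)=1+2\alpha x$. Since $\la XKK\ra=2\,{\rm tr}(XK^2)$ for traceless $X$ and $K$, we have $\Delta=4\alpha\zeta\,\Pi$. The induced metric jumps by $4\alpha\Pi$ at $n=1$, and \eqref{main} gives the integrand of \eqref{GB}. In $D=4$ the square of a traceless symmetric $2\times2$ matrix is pure trace, so $\Pi=0$, as required for a topological term.

\smallskip
\noindent\emph{Extremization.} Consider the terms of degree $-1$ in $E_{zz}=0$ through order $\lambda$. In \eqref{identities}, $K\cdot K$ contributes the cross term between $nkz^\epsilon$ and $\epsilon\dot h/2z$. The term $\theta\mathcal D\omega$ does not contribute, because $k$ is traceless. With \eqref{terms} and \eqref{Delta}, the degree-zero part of $\theta$ obeys
\begin{equation}
\partial\theta=-n\epsilon z^{\epsilon-1}\big[k\cdot\Delta+\la kf'(\Rh-\zeta\mathsf K)\ra\big]=-n\epsilon z^{\epsilon-1}\la kf'(\Rh)\ra .
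\end{equation}
Replica symmetry forbids an integration constant. At $n=1$ we find $\la K_\mu f'(\Rh)\ra=O(\lambda^2)$, which by \eqref{JM} is the extremality condition for $S_{\rm JM}$. For Gauss--Bonnet gravity this reproduces \cite{CK}.

The surface therefore extremizes the right-hand side of \eqref{main} up to $O(\lambda^2)$. If the underlying minimal surface is non-degenerate, it lies within $O(\lambda^2)$ of the true extremum, and the two values differ only at $O(\lambda^4)$. Hence \eqref{main} may be evaluated by extremizing it, which completes the derivation of \eqref{GB}.

\smallskip
\noindent\emph{Example.} Consider a strip of width $\ell$ and transverse area $V_2$ in Poincar\'e AdS$_5$ of radius $L_{\rm AdS}$. Let $w$ be the radial coordinate, $w_*$ the turning point, and $u=w/w_*$. The minimal surface has $dx=w_*u^3du/\sqrt{1-u^6}$ and principal curvatures $(1,1,-2)\,u^3/L_{\rm AdS}$, so $\Pi\cdot\Pi=6u^{12}/L_{\rm AdS}^4$. Its area element is $V_2L_{\rm AdS}^3w_*^{-3}u^{-6}dx$, and $\int u^6dx=4\ell/7$. The total derivative dropped in \eqref{JM} is linear in $\Delta\propto u^6$ and gives a boundary term of order $u^3\to0$. Thus
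\begin{equation}
S_{\rm EE}-S_{\rm JM}=-\frac{12\,\alpha^2V_2\,\ell}{7\,G_{\rm N}L_{\rm AdS}\,w_*^3}+O(\alpha^3),\qquad \ell=2\sqrt\pi\,\frac{\Gamma(2/3)}{\Gamma(1/6)}\,w_* .
\end{equation}
This shifts the cutoff-independent coefficient of $V_2/\ell^2$. It is an explicit case in which the Dong--Lewkowycz and Camps--Dong entropies differ.

\medskip
\noindent\textbf{Entropy with a heavy scalar.} A similar effect occurs in any $D\ge4$ for
\begin{equation}
L=R-2\Lambda-\tfrac12(\nabla\chi)^2-\tfrac12M^2\chi^2+\lambda\chi\mathcal X ,
\end{equation}
in states with $\chi=O(\lambda)$. The system \eqref{linear} gains one equation for $\partial\pb\,\delta\chi$, with free data on the axes. The scalar term in the Bianchi identity is subleading, so the proofs of (i)--(iii) and \eqref{corner} are unchanged. The corner entropy is $S(0)$, where now $S(\zeta)=4\pi\int_\C\sqrt h\,(1+2\lambda\chi\hat R)$ is evaluated on $h(\zeta)$ and $\chi(\zeta)$.

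Let $\kappa=2n^2k\cdot\bar k$, which tends to $K_{\mu AB}K^{\mu AB}$. The lowest-degree term of $\mathcal X$ is $8N\cdot\bar N=4\epsilon^2\kappa\zeta/z\zb$. The equation $(\nabla^2-M^2)\chi=-\lambda\mathcal X$ then shows that $\chi$ begins at degree zero, with
\begin{equation}
\chi(\zeta)=\chi(0)-2\lambda\kappa\zeta+O(\lambda^2).
\end{equation}
The mass term has higher degree and does not enter.

The metric is sourced at order $\lambda^2$, where $E^{ab}X_{ab}$ acquires the minimal stress tensor and the term $\lambda\la X(2\nabla\nabla\chi\,\mathsf R-\frac12\chi\mathsf R^2)\ra_D$. The previous degree count applies, with $\nabla\nabla\chi$ in place of the first-order curvature. The $z\zb$ component of the minimal stress tensor contains no normal derivatives. The analog of \eqref{area} is therefore
\begin{equation}
\ddot{\mathcal A}+2\lambda\int_\C\sqrt\sigma\,\la\Rp\ra\,\ddot\chi=O(\lambda^3),\qquad\la\Rp\ra=\hat R+\zeta\kappa .
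\end{equation}
It follows that $\ddot S=16\pi\lambda^2\zeta^2\int_\C\kappa^2$. Integrating twice gives, in terms of the $n=1$ solution,
\begin{equation}
S_{\rm EE}=\frac1{4G_{\rm N}}\int_\C\Big[1+2\lambda\chi\hat R-\lambda^2\big(K_{\mu AB}K^{\mu AB}\big)^2\Big]+O(\lambda^3).
\label{scalar}
\end{equation}
As $M\to\infty$, the field $\chi\simeq\lambda\mathcal X/M^2$ vanishes and the low-energy Lagrangian $R-2\Lambda+\lambda^2\mathcal X^2/2M^2+\dots$ tends to that of Einstein gravity. The last term of \eqref{scalar} nevertheless remains.

\medskip
\noindent\textbf{Discussion.} We have solved the splitting problem to all orders in perturbation theory, and found that the jump of the corner geometry at $n=1$ changes the entropy at second order.

A short-distance estimate of the action gives a separate check of the new coefficients. In the scalar theory the exchange action is $-\frac12\lambda^2\int\mathcal X(M^2-\nabla^2)^{-1}\mathcal X$. Near the corner $\mathcal X\simeq8\epsilon^2\kappa\rho^{2\epsilon-2}$, whose Fourier transform in the normal plane is $8\pi\epsilon\kappa P^{-2\epsilon}$ for small $\epsilon$. The contribution per unit area is
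\begin{equation}
-\frac{\lambda^2}{2}(8\pi\epsilon\kappa)^2\int_0^\infty\frac{P\,dP}{2\pi}\,\frac{P^{-4\epsilon}}{P^2+M^2}\simeq-4\pi\epsilon\,\lambda^2\kappa^2M^{-4\epsilon},
\label{check}
\end{equation}
and its $n$-derivative at $n=1$ is the last term of \eqref{scalar}. In Gauss--Bonnet gravity the traceless part of $h$ has kinetic term $\frac14(\nabla\delta h)^2$ and source $8\alpha\epsilon^2\Pi\rho^{2\epsilon-2}$. The same integral gives $-8\pi\epsilon\alpha^2\,\Pi\cdot\Pi$, in agreement with \eqref{GB}.

This estimate also explains why the term was missed. It is formally of order $\epsilon^2$, but it accumulates over a range $1/\epsilon$ of $\log\rho$. The same enhancement produces the anomaly term of \cite{Dong}. Here it acts on the backreaction of the higher-curvature terms, which is absent when the action is evaluated on a prescribed cone. The standard tests do not detect it either. It vanishes on bifurcation surfaces, and hence for balls in the vacuum. In $D=5$ its integral converges at the AdS boundary, so the logarithmic terms matched in \cite{HMS,dBKP} are unchanged.

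Equation \eqref{check} shows that the limits $n\to1$ and $M\to\infty$ do not commute. This restricts the argument of \cite{DRWWW} that the entropy is invariant under integrating out massive fields, since that argument expands in $1/M$ before continuing to $n=1$. It also limits the interpretation of \eqref{main}, which is the replica entropy of the Lovelock action itself. Heavy fields in an ultraviolet completion may contribute further terms quartic in $K_{\mu AB}$.

Our series are formal, and we have not addressed their convergence, the global existence of the saddles, or replica symmetry breaking. We identified the two conditions in (iii) with an extremality condition only to the order needed for \eqref{main}; a general argument is given in \cite{DL}. It would be valuable to test \eqref{GB} and \eqref{scalar} in the dual field theory, where the new terms first appear at fourth order in deformations of a ball.

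\end{document}
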